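\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\mupa}{\mu_{\mathrm{pol},\alpha}}

\title{A short proof of the upper bounds in degree-dependent\\ first passage percolation on spatial random graphs}
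\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In degree-dependent first passage percolation, crossing an edge $uv$ takes time $L_{uv}(W_uW_v)^\mu$, where the $L_{uv}$ are iid and $W_u,W_v$ are the vertex weights. Komj\'athy, Lapinskas, Lengler and Schaller proved polylogarithmic and polynomial upper bounds on transmission times for this process on Scale-Free Percolation and on finite and infinite Geometric Inhomogeneous Random Graphs.

We give a short, self-contained proof of these bounds, with the same exponents and in the same generality. We cut space into interleaved stripes and build each level of a multi-scale path on its own stripes. The levels are then independent, and a union bound replaces the pseudorandom nets and the multi-round exposure of the original proof. One argument covers all dimensions, all three graph models, and the limit cases of the parameters.
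\end{abstract}

\section{Introduction}\label{sec:intro}

First passage percolation (FPP) turns a graph into a random metric space: each edge gets a random cost, and the distance between two vertices is the cost of the cheapest path between them. In the one-dependent version (1-FPP) of \cite{KLL}, the cost of an edge carries a penalty that grows with the expected degrees of its endpoints.
\vskip0.5em

\textbf{The phases of growth.}
On spatial scale-free graphs, the strength $\mu$ of the penalty determines how the transmission time from $0$ to a distant vertex $x$ grows. For small $\mu$ it stays tight \cite{KLL}. For larger $\mu$, Komj\'athy, Lapinskas, Lengler and Schaller \cite{KLLS} bound it by $(\log|x|)^{\Delta_0+o(1)}$ or by $|x|^{\eta_0+o(1)}$, with explicit exponents $\Delta_0>1$ and $\eta_0\le1$. These bounds are the main results of \cite{KLLS}, and we reprove all of them. The matching polynomial lower bound and the exact order in the linear phase belong to the companion paper \cite{KLLS2} and are not our subject.
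\vskip0.5em

\textbf{The obstacle.}
The path in \cite{KLLS} is a hierarchy in the sense of Biskup \cite{Biskup}. To cross a gap of length $r$, one finds a cheap \emph{bridge} whose ends lie within distance $r^\gamma$ of the ends of the gap, for some $\gamma<1$. This leaves two shorter gaps, and one iterates. The gaps are found adaptively, so earlier searches may have biased the graph around them. The FKG inequality does not apply, since large weights create edges but also make them expensive. To handle this, \cite{KLLS} conditions on the whole weighted vertex set, extracts a subset that is regular on all scales (a pseudorandom net), and exposes the edges in rounds through a coupling.
\vskip0.5em

\textbf{New methodology: fresh vertices for every level.}
A bridge has to land \emph{near} the ends of its gap, but it does not have to be \emph{attached} to them. So it needs no vertex that we have seen before. We split the vertices into $O(\log\log|x|)$ independent classes and reserve two classes for each level. Earlier levels then influence a search only by telling us where to look. One further class closes the gaps that remain at the end. The split lowers the vertex density by a factor $O(\log\log|x|)$, which is harmless because every search has a larger margin than that.
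\vskip0.5em

\textbf{Two estimates.}
The proof rests on two estimates, each on a single scale. Lemma~\ref{lem:bridge} finds a bridge. Lemma~\ref{lem:common} says that nearby vertices of similar large weight have cheap common neighbours. Applied along a line, the latter closes the last gaps and also gives the case $\eta_0=1$. Applied at one point with growing weights, it attaches $0$ and $x$ to the path.

\subsection{Graph Models}

We use the models of \cite{KLLS} and include their limit cases $\alpha=\infty$ and $\beta=\infty$ from the start.

\begin{definition}[SFP, IGIRG, GIRG]\label{def:graph}
Fix $d\ge1$, $\tau\in(2,3)$ and $\alpha\in(1,\infty]$. The vertex set $\calV$ is $\Z^d$ in \emph{Scale-Free Percolation} (SFP) \cite{DHH}, and a Poisson process of intensity one on $\R^d$ in the \emph{Infinite Geometric Inhomogeneous Random Graph} (IGIRG). The vertices carry iid weights $W_v\ge1$ with $\pr(W>w)=\ell(w)w^{-(\tau-1)}$, where $\ell$ is slowly varying. Given the weighted vertices, each pair $uv$ is an edge of the graph $G$ independently with probability $h(u-v,W_u,W_v)$. If $\alpha<\infty$, we assume that for some constants $\underline c,\overline c>0$,
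\[
\underline c\,\big(1\wedge w_1w_2/|x|^d\big)^\alpha\le h(x,w_1,w_2)\le\overline c\,\big(1\wedge w_1w_2/|x|^d\big)^\alpha .
\]
If $\alpha=\infty$, we assume that for some $\underline c>0$ and $c''\ge c'>0$ we have $h=0$ when $w_1w_2<c'|x|^d$, and $h\ge\underline c$ when $w_1w_2\ge c''|x|^d$. The finite \emph{GIRG} $G_n$ \cite{BKL} is the subgraph of IGIRG induced by the cube $Q_n$ of volume $n$ centred at $0$.
\end{definition}

\begin{definition}[1-FPP]\label{def:fpp}
Fix $\mu>0$. The \emph{cost} of an edge $uv$ is $L_{uv}(W_uW_v)^\mu$, where the $L_{uv}$ are iid copies of a random variable $L\in[0,\infty)$, independent of the graph. We write $d_\calC(u,v)$ for the infimum of the total cost over paths from $u$ to $v$.
\end{definition}

\begin{assumption}\label{assu:L}
Let $F_L$ be the distribution function of $L$. Either there are $\beta,c_1,c_2,t_0\in(0,\infty)$ with $c_1t^\beta\le F_L(t)\le c_2t^\beta$ on $[0,t_0]$, or $F_L(t)=o(t^k)$ as $t\to0$ for every $k$. In the second case we put $\beta=\infty$.
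\end{assumption}

\subsection{Results}

Define the thresholds and the growth exponents
\begin{align*}
\mu_{\log}&:=\frac{3-\tau}{\beta}, &
\Delta_0&:=\frac{1}{1-\log_2\min\{\alpha,\ \tau-1+\mu\beta\}},\\
\mupa&:=\frac1d+\frac{3-\tau}{d(\alpha-2)}, &
\eta_0&:=\min\big\{1,\ d(\mu-\mu_{\log}),\ \mu/\mupa\big\},
\end{align*}
with $1/\infty=0$. This $\eta_0$ equals $1$ exactly when $\mu\ge\mu_{\mathrm{pol}}:=\max\{\mu_{\log}+1/d,\mupa\}$, so it agrees with the definition by cases in \cite{KLLS}. Let $\calC_\infty$ be the infinite component. In IGIRG, conditioning on $0,x\in\calC_\infty$ means that we first add vertices at $0$ and $x$.

\begin{theorem}\label{thm:polylog}
Consider 1-FPP on IGIRG or SFP under Assumption~\ref{assu:L}. If $\alpha<2$ or $\mu<\mu_{\log}$, then for every $\eps>0$,
\[
\lim_{|x|\to\infty}\pr\big(d_\calC(0,x)\le(\log|x|)^{\Delta_0+\eps}\mid 0,x\in\calC_\infty\big)=1.
\]
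\end{theorem}

\begin{theorem}\label{thm:poly}
Consider 1-FPP on IGIRG or SFP under Assumption~\ref{assu:L}. If $\alpha>2$ and $\mu>\mu_{\log}$, then for every $\eps>0$,
\[
\lim_{|x|\to\infty}\pr\big(d_\calC(0,x)\le|x|^{\eta_0+\eps}\mid 0,x\in\calC_\infty\big)=1.
\]
\end{theorem}

To treat both phases together, we fix $\eps>0$ for the rest of the paper and write
\begin{equation}\label{eq:T}
T(\xi):=\begin{cases}(\log\xi)^{\Delta_0+\eps}&\text{under the hypotheses of Theorem~\ref{thm:polylog}},\\ \xi^{\eta_0+\eps}&\text{under the hypotheses of Theorem~\ref{thm:poly}}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:finite}
Consider 1-FPP on the GIRG $G_n$, with parameters as in Theorem~\ref{thm:polylog} or Theorem~\ref{thm:poly}. Let $\calC_{\max}$ be the largest component of $G_n$, and let $u_n,v_n$ be independent uniformly chosen vertices of $G_n$. Then, with distances measured in $G_n$,
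\[
\lim_{n\to\infty}\pr\big(d_\calC(u_n,v_n)\le T(|u_n-v_n|)\mid u_n,v_n\in\calC_{\max}\big)=1.
\]
\end{theorem}

These are Theorems 1.4, 1.6 and 1.9 of \cite{KLLS}. Since $\alpha$ and $\beta$ may be infinite, they also contain its Theorem 1.10.

\subsection{Discussion}

\textbf{Ideas from earlier work.}
The binary hierarchy is due to Biskup \cite{Biskup}. Three-edge bridges, the use of common neighbours, the exponent $\Lambda$ below and the four ways of optimising it all come from \cite{KLLS}. Climbing through vertices of increasing weight is a standard device, see e.g.\ \cite{DHH,KLL}.

Splitting a Poisson vertex set into independent parts is also a known form of sprinkling \cite{HM,GGM}. The closest use that we know is by Kaufmann et al.\ \cite{Kaufmann}, who study rumour spreading on GIRGs, split the vertices into three Poisson processes, and find a hierarchy in one of them. In long-range percolation, Biskup and Lin \cite{BL} make the steps of the recursion independent by confining paths in space. A related hierarchy for FPP on a vertex-weighted complete graph appears in \cite{CDK}. Our contribution is to give \emph{each level} its own vertices, in a way that also works on the lattice.
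\vskip0.5em

\textbf{What is no longer needed.}
Besides nets and multi-round exposure, the proof in \cite{KLLS} uses a second hierarchy with heavier vertices, the linear-distance results of \cite{KLLS2} to attach $0$ and $x$, a separate argument for $d=1$, and a theorem on the size of the giant component. We use none of these. Apart from textbook probability, we need only the uniqueness of $\calC_\infty$, which the statements already presuppose. Appendix~\ref{app} proves the part of it that we use.
\vskip0.5em

\textbf{Organisation.}
Section~\ref{sec:stripes} defines the classes and Section~\ref{sec:blocks} proves the two estimates. Section~\ref{sec:hierarchy} builds the hierarchy. Section~\ref{sec:ends} attaches the endpoints and proves the theorems.

\subsubsection{Notation}

We write $B_r(x)$ for the closed Euclidean ball, $[u,v]$ for the line segment, and $G[\Omega]$ for the subgraph induced by $\calV\cap\Omega$, including its weights and costs. A \emph{unit cube} is a set $y+[0,1)^d$ with $y\in\Z^d$. We use the conventions $\infty\cdot0=0$, $1^\infty=1$, and $s^\infty=0$ for $s\in[0,1)$.

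Throughout, $w$ is a large weight. An event holds \emph{with overwhelming probability} (wop) if it fails with probability at most $\exp(-w^c)$ for all $w\ge w_*$. Here $c>0$ and $w_*$ depend only on the model and on exponents that we have fixed; they do not depend on positions, radii, classes or pinned vertices. An intersection of $w^{O(1)}$ such events again holds wop.

\section{Fresh vertices for every level: stripes}\label{sec:stripes}

We first put the assumptions into a form that covers finite and infinite $\alpha,\beta$ alike. There are constants $p\in(0,1]$ and $b\ge1$ such that for all $x\neq0$, $w_1,w_2\ge1$ and $t>0$,
\begin{equation}\label{eq:basic}
h(x,w_1,w_2)\ge p\Big(1\wedge\frac{w_1w_2}{b|x|^d}\Big)^\alpha,\qquad F_L(bt)\ge p\,(1\wedge t)^\beta.
\end{equation}
Indeed, take $b\ge c''$ if $\alpha=\infty$, take $b\ge t_0$ if $\beta<\infty$, take $b$ with $F_L(b)\ge1/2$ if $\beta=\infty$, and then take $p$ small. Next, fix any $\sigma\in(\tau-1,2)$. Since $\ell$ is slowly varying,
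\begin{equation}\label{eq:weights}
\pr(H<W\le2H)\ge H^{-\sigma}\qquad\text{for all large }H.
\end{equation}
The radius and the cost that belong to the weight $w$ are
\[
\rho_w:=\tfrac12(w^2/b)^{1/d},\qquad t_w:=b(4w)^{2\mu}.
\]

\begin{definition}[Classes]
Given an integer $m$ with $1\le m\le(\log w)^2$, the $m$ \emph{classes} are the sets
\[
\Omega_i:=\{x\in\R^d:\lfloor x_1\rfloor\equiv i\pmod m\},\qquad i=1,\dots,m.
\]
\end{definition}

The classes are deterministic and disjoint, so in both SFP and IGIRG their weighted vertex sets are independent. Suppose that we condition on $G[\Omega_1\cup\dots\cup\Omega_i]$. Then the weighted vertices in the other classes keep their original law. Moreover, every pair containing at least one of them still receives its edge and cost independently, by the rules of Definitions~\ref{def:graph} and~\ref{def:fpp}. We say that these classes are \emph{fresh}.

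\begin{claim}[Counting vertices]\label{claim:count}
Let $w$ be large, $\Omega$ a class, $B$ a ball of radius $R\ge\rho_w/2$, and $H\ge w$. Put $N:=R^dH^{-\sigma}/(\log w)^3$. With probability at least $1-e^{-N/4}$, the set $B\cap\Omega$ contains at least $N$ vertices with weight in $(H,2H]$.
\end{claim}

\begin{proof}
The ball contains an axis-parallel cube of side $2R/\sqrt d$, and $R/m\to\infty$ as $w\to\infty$. So $B\cap\Omega$ contains at least $(R/\sqrt d)^d/m$ unit cubes. By \eqref{eq:weights}, the number $X$ of vertices in question is Poisson or binomial with $\E X\ge2N$. Now apply the Chernoff bound $\pr(X\le\E X/2)\le e^{-\E X/8}$.
\end{proof}

\section{Building blocks: common neighbours and bridges}\label{sec:blocks}

We begin with short connections. These must also work for vertices found in earlier rounds, so we allow some vertices to be fixed in advance.

\begin{setting}\label{set:pinned}
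Let $\Omega$ be a class, and let $P$ be a deterministic set of at most two \emph{pinned} weighted vertices (located outside $\Omega$ in SFP). Form the graph $G[\Omega;P]$ by adding $P$ to $G[\Omega]$ and drawing the edges and costs between $P$ and $\calV\cap\Omega$ by the usual rules.
\end{setting}

For $x\in\R^d$, let $S(x,w)$ be the set of vertices of the graph under consideration that lie in $B_{\rho_w}(x)$ and have weight in $(w,4w]$.

\begin{lemma}[Common neighbours]\label{lem:common}
Consider Setting~\ref{set:pinned} and let $x\in\R^d$. Let $\calA(x,w)$ be the event that
\begin{enumerate}
\item[(A1)] $B_{\rho_w/2}(x)$ contains a vertex with weight in $(2w,4w]$, and
\item[(A2)] any two vertices of $S(x,w)$ are joined by a two-edge path in $S(x,w)$ of cost at most $2t_w$.
\end{enumerate}
Then $\calA(x,w)$ holds wop.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:count} with $R=\rho_w/2$ and $H=2w$, wop there are at least $w^{2-\sigma-o(1)}$ vertices as in (A1). Condition on such a weighted vertex set and let $s:=|S(x,w)|\ge w^{2-\sigma-o(1)}$.

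Two vertices $y,y'\in S(x,w)$ satisfy $b|y-y'|^d\le w^2\le W_yW_{y'}\le(4w)^2$. By \eqref{eq:basic}, unless both are pinned, they span an edge of cost at most $t_w$ with probability at least $p^2$, independently of other pairs. Each pair has at least $s-4$ unpinned candidates for a common neighbour. Hence (A2) fails with probability at most $s^2(1-p^4)^{s-4}$, which suffices since $\sigma<2$.
\end{proof}

\begin{corollary}[Chains]\label{cor:chain}
Consider Setting~\ref{set:pinned}, fix $A>0$, and let $u,v\in\R^d$ with $|u-v|\le w^A$. Wop, $S(u,w)$ and $S(v,w)$ are non-empty, and each vertex of $S(u,w)$ is joined to each vertex of $S(v,w)$ by a walk of cost at most $2(|u-v|+2)t_w$ that stays within distance $\rho_w$ of $[u,v]$.
\end{corollary}

\begin{proof}
Let $k:=\lceil|u-v|\rceil$ and take equally spaced points $u=x_0,x_1,\dots,x_k=v$ on $[u,v]$. Wop all the events $\calA(x_i,w)$ hold. Since $|x_i-x_{i+1}|\le1\le\rho_w/2$, (A1) shows that $S(x_i,w)$ meets $S(x_{i+1},w)$. By (A2), we can cross each of these $k+1$ sets at cost at most $2t_w$.
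\end{proof}

We turn to long connections. A bridge over distance $r$ is described by three exponents: it lands within distance $r^\gamma$ of its targets, its two inner vertices have weight about $r^{z/2}$, and it costs about $r^\eta$. An edge between two such vertices is that cheap with probability about $r^{-\kappa}$ or more, where
\[
\kappa:=\beta\max\{\mu z-\eta,\,0\}.
\]

\begin{definition}[Admissible exponents]
A triple $(\gamma,z,\eta)\in(0,1)\times[0,d]\times[0,\infty)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\kappa\le z\qquad\text{and}\qquad 2d\gamma>z(\tau-1)+\alpha(d-z)+\kappa.
\end{equation}
\end{definition}

\begin{lemma}[Bridges]\label{lem:bridge}
For every admissible $(\gamma,z,\eta)$ there is $A>0$ with the following property. Let $r\ge w^A$, let $u,v\in\R^d$ with $|u-v|\le r$, and let $\Omega,\Omega'$ be distinct classes. Wop, $G[\Omega\cup\Omega']$ contains a walk $u'aa'v'$, called a \emph{bridge}, of cost at most $3t_wr^\eta$ such that
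\[
u',a\in B_{r^\gamma}(u),\qquad a',v'\in B_{r^\gamma}(v),\qquad W_{u'},W_{v'}\in(w,2w].
\]
\end{lemma}

\begin{proof}
Take $\sigma$ so close to $\tau-1$ that
\[
\Lambda:=2d\gamma-z\sigma-\alpha(d-z)-\kappa>0,
\]
and put $A:=6/\Lambda$, so that $r^\Lambda\ge w^6$. Call an edge \emph{cheap} if it costs at most $t_wr^\eta$.

\emph{The middle edge.} Call a vertex of $\Omega$ a \emph{hub} if its weight is in $(H,2H]$, where $H:=wr^{z/2}$. Let
\[
N:=r^{d\gamma-z\sigma/2}w^{-2}\ge r^{\Lambda/2}w^{-2}\ge w.
\]
By Claim~\ref{claim:count} and $\sigma<2$, wop each of $B_{r^\gamma/2}(u)$ and $B_{r^\gamma/2}(v)$ contains at least $N$ hubs. Condition on such a weighted vertex set in $\Omega$. Even if the balls overlap, there are at least $N(N-1)/2\ge N^2/4$ unordered pairs of distinct hubs $a\in B_{r^\gamma/2}(u)$ and $a'\in B_{r^\gamma/2}(v)$.

Each pair has $|a-a'|\le2r$, so $W_aW_{a'}/(b|a-a'|^d)\ge r^{z-d}$ for large $w$. By \eqref{eq:basic}, it is an edge with probability at least $pr^{-\alpha(d-z)}$. Since $(W_aW_{a'})^\mu\le(2w)^{2\mu}r^{\mu z}$, the edge is cheap if $L_{aa'}\le br^{\eta-\mu z}$, which has probability at least $pr^{-\kappa}$. The pairs are independent, so the probability that none of them is a cheap edge is at most
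\[
\exp\big({-}p^2N^2r^{-\alpha(d-z)-\kappa}/4\big)=\exp\big({-}p^2r^\Lambda w^{-4}/4\big)\le\exp(-p^2w^2/4).
\]

\emph{The outer edges.} Condition on $G[\Omega]$ and fix a cheap edge $aa'$ as above. The class $\Omega'$ is fresh. Define $R$ by $bR^d=w^2r^{z/2}$. By Claim~\ref{claim:count}, wop $B_R(a)\cap\Omega'$ contains at least $w^{2-\sigma-o(1)}r^{z/2}$ vertices $y$ with weight in $(w,2w]$. Condition on these vertices.

Each $y$ has $W_aW_y\ge bR^d$, so it is adjacent to $a$ with probability at least $p$. Since $(W_aW_y)^\mu\le(2w)^{2\mu}r^{\mu z/2}$, the edge is cheap if $L_{ay}\le br^{\eta-\mu z/2}$. As $\mu z/2-\eta\le(\mu z-\eta)/2$ and $\kappa\le z$, this has probability at least $pr^{-\kappa/2}\ge pr^{-z/2}$. So, except with probability $\exp(-w^{2-\sigma-o(1)})$, some $y=:u'$ has a cheap edge to $a$. In the same way we find $v'\in B_R(a')$.

It remains to check that $R\le r^\gamma/2$. Since $\sigma,\alpha>1$, we have $2d\gamma\ge\Lambda+d$. Hence $R^d\le w^2r^{d/2}\le w^2r^{d\gamma-\Lambda/2}\le r^{d\gamma}/w$, as required.
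\end{proof}

\section{The hierarchy: two classes per level}\label{sec:hierarchy}

We now iterate Lemma~\ref{lem:bridge}. Write $\Delta(\gamma):=1/\log_2(1/\gamma)$.

\begin{proposition}[Path from hierarchy]\label{prop:hierarchy}
Fix an admissible $(\gamma,z,\eta)$, the constant $A$ from Lemma~\ref{lem:bridge}, and $\delta>0$. Let $u,v\in\R^d$, let $\xi:=|u-v|$, and let $(\log\xi)^\delta\le w\le2(\log\xi)^\delta$. Wop, $G$ contains a walk from $S(u,w)$ to $S(v,w)$ that stays within distance $\xi^\gamma\log\xi$ of $\{u,v\}$ and has cost at most
\[
6\,w^At_w\,\xi^\eta(\log\xi)^{\Delta(\gamma)}.
\]
\end{proposition}

\begin{proof}
Let $r_k:=\xi^{\gamma^k}$, and let $K$ be the least $k\ge0$ with $r_k\le w^A$. We have $r_k\le e\le w^A$ as soon as $\gamma^k\log\xi\le1$. Therefore
\[
K\le1+\frac{\log\log\xi}{\log(1/\gamma)}=O(\log w),\qquad 2^K\le2(\log\xi)^{\Delta(\gamma)}=w^{O(1)}.
\]
We use $m:=2K+1\le(\log w)^2$ classes.

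\emph{Building the bridges.} A \emph{gap} is an ordered pair of points of $\R^d$, and we start with the single gap $(u,v)$. Suppose that before round $k\in\{0,\dots,K-1\}$ we have $2^k$ gaps of length at most $r_k$, determined by $G[\Omega_1\cup\dots\cup\Omega_{2k}]$. Condition on this graph. The gaps are now deterministic, while $\Omega_{2k+1}$ and $\Omega_{2k+2}$ are fresh.

For each gap $(x,y)$, Lemma~\ref{lem:bridge} with $r=r_k>w^A$ wop gives a bridge $x'aa'y'$ in these two classes. Choose one by a fixed rule, and replace $(x,y)$ by the gaps $(x,x')$ and $(y',y)$. Both have length at most $r_k^\gamma=r_{k+1}$, so the next round can start.

\emph{Closing the gaps.} After $K$ rounds we have $2^K$ gaps of length at most $w^A$. Condition on $G[\Omega_1\cup\dots\cup\Omega_{2K}]$, so that $\Omega_m$ is still fresh. For each gap, apply Corollary~\ref{cor:chain} in $G[\Omega_m;P]$, where $P$ consists of those ends of the gap that are ends of bridges. Every $x\in P$ has weight in $(w,2w]$, so $x\in S(x,w)$. Thus wop we obtain a walk across the gap that starts and ends at the adjoining bridges. The first gap has no bridge at $u$, and there the walk starts in $S(u,w)$. Likewise the last walk ends in $S(v,w)$.

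\emph{Probability, cost and location.} We searched fewer than $2^{K+1}=w^{O(1)}$ times, and each search succeeds wop given the previous rounds. By a union bound, wop they all succeed. Searches within one round need not be independent for this. Concatenating bridges and chains gives a walk of cost at most
\[
2^K\big(3t_w\xi^\eta+2(w^A+2)t_w\big)\le3\cdot2^Kw^At_w\xi^\eta.
\]
Its vertices lie within distance $r_1+\dots+r_K+w^A+\rho_w\le\xi^\gamma\log\xi$ of $\{u,v\}$.
\end{proof}

\subsection{Choosing the exponents}

Recall the target cost $T(\xi)$ from \eqref{eq:T}.

\begin{corollary}[Path with the target cost]\label{cor:middle}
There are $\theta<1$ and powers of two $w=w(\xi)\to\infty$, with $w^{3\mu}=o(T(\xi))$ and $\rho_w\le\xi^\theta$, such that the following holds with probability $1-o(1)$ as $\xi=|u-v|\to\infty$, uniformly in $u,v\in\R^d$. The graph $G$ contains a walk from $S(u,w)$ to $S(v,w)$ of cost at most $T(\xi)/2$ that stays within distance $\xi^\theta$ of $[u,v]$.
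\end{corollary}

\begin{proof}
Each row of the following table gives admissible triples.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
&Parameters&$z$&$\eta$&$\kappa$&$\gamma\in(0,1)$\\\hline
1&$\alpha<2$&$0$&$0$&$0$&$2\gamma>\alpha$\\
2&$\mu<\mu_{\log}$&$d$&$0$&$d\mu\beta$&$2\gamma>\tau-1+\mu\beta$\\
3&$\mu>\mu_{\log}$&$d$&any $\eta>d(\mu-\mu_{\log})$&$<d(3-\tau)$&close to $1$\\
4&$2<\alpha<\infty$&any $z\in(1/\mupa,\,d]$&$\mu z$&$0$&close to $1$
\end{tabular}
\end{center}
Indeed, $\kappa\le z$ in every row, since $\kappa<d(3-\tau)<d$ in rows 2 and 3. In rows 1 and 2, the last column is the second inequality of \eqref{eq:adm}. In rows 3 and 4, the right-hand side of that inequality is less than $2d$. For row 3 it equals $d(\tau-1)+\kappa$. For row 4 it equals $\alpha d-z(\alpha-\tau+1)$, and $z>1/\mupa=d(\alpha-2)/(\alpha-\tau+1)$.

\emph{The polylogarithmic phase.} Here $\min\{\alpha,\tau-1+\mu\beta\}<2$, and $\Delta(\gamma)\to\Delta_0$ as $2\gamma$ decreases to this minimum. So row 1 or row 2 gives a triple with $\eta=0$ and $\Delta(\gamma)\le\Delta_0+\eps/2$. Apply Proposition~\ref{prop:hierarchy} with $(A+3\mu)\delta<\eps/2$ and any $\theta\in(\gamma,1)$.

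\emph{The polynomial phase with $\eta_0<1$.} Row 3 or row 4 gives a triple with $\eta\le\eta_0+\eps/2$. For $\alpha=\infty$ row 3 suffices, because then $\mu/\mupa=d\mu\ge d(\mu-\mu_{\log})$. Apply Proposition~\ref{prop:hierarchy} with $\delta=1$ and any $\theta\in(\gamma,1)$.

\emph{The case $\eta_0=1$.} No bridges are needed. Fix $0<\delta<\min\{1/4,\eps/(3\mu)\}$ and take $w\in[\xi^\delta,2\xi^\delta]$. Corollary~\ref{cor:chain} with $m=1$, $P=\emptyset$ and $A=1/\delta$ gives a walk of cost $O(\xi^{1+2\mu\delta})$ within distance $\rho_w\le\xi^{1/2}$ of $[u,v]$.
\end{proof}

\section{Attaching the endpoints}\label{sec:ends}

In IGIRG, let $G^{u,v}$ be obtained from $G$ by adding vertices at $u$ and $v$, with new independent weights, edges and costs. Let $G^u$ and $G^v$ be its subgraphs with only one added vertex. In SFP we take $u,v\in\Z^d$, and all these graphs equal $G$. We write $u\to\infty$ if the component of $u$ in $G^u$ is infinite.

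\begin{lemma}[Ladders]\label{lem:ladder}
Let $\calA_{\mathrm{up}}(u,w)$ be the event that, in $G^u$, the vertex $u$ is joined to every vertex of $S(u,w)$ by a walk in $B_{\rho_w}(u)$ of cost at most $w^{3\mu}$.
\begin{enumerate}
\item[(i)] As $j\to\infty$, the probability that $u\to\infty$ but $\calA_{\mathrm{up}}(u,2^j)$ fails tends to $0$, uniformly in $u$.
\item[(ii)] There is $q>0$ such that $\pr(u\to\infty,\ v\to\infty)\ge q$ for all $u\ne v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:common} to $G^u$ with $m=1$; in IGIRG we condition on $W_u$ and pin $u$. This gives $\pr(\neg\calA(u,2^j))\le\exp(-2^{cj})$ for large $j$. Write $S_j:=S(u,2^j)$. If $\calA(u,2^j)$ holds for all $j\ge J$, then for these $j$ the set $S_j$ is connected by (A2) and meets $S_{j+1}$ by (A1). So the \emph{ladder} $\bigcup_{j\ge J}S_j$ is connected. It is also infinite, since its weights are unbounded.

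(i) By translation invariance we may take $u=0$. By Borel--Cantelli, almost surely there is a finite $J$ as above. If $0\to\infty$, then by uniqueness of the infinite component (see Appendix~\ref{app}) some finite path $\pi$ leads from $0$ to $S_J$. From its end we reach any vertex of $S_j$ inside $B_{\rho_{2^j}}(0)$ at cost at most $\sum_{i=J}^j2t_{2^i}=O(2^{2\mu j})$. Since $\pi$ does not depend on $j$, the event $\calA_{\mathrm{up}}(0,2^j)$ holds for all large $j$, almost surely on $\{0\to\infty\}$. This implies (i).

(ii) If $W_u\in(2^J,2^{J+1}]$, then $u\in S_J$, and the same holds for $v$ and its own ladder. By \eqref{eq:weights}, the probability in (ii) is therefore at least $2^{-2\sigma J}-2\sum_{j\ge J}\exp(-2^{cj})$. This is positive for a large fixed $J$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\theta$ be as in Corollary~\ref{cor:middle} and $\xi:=|u-v|$. Let $\calA_{\mathrm{path}}(u,v)$ be the event that $G^{u,v}$ contains a path from $u$ to $v$ of cost at most $T(\xi)$ that stays within distance $\xi^\theta$ of $[u,v]$. Then in $G^{u,v}$, uniformly as $\xi\to\infty$,
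\[
\pr(u,v\in\calC_\infty)\ge q\qquad\text{and}\qquad\pr\big(\{u,v\in\calC_\infty\}\setminus\calA_{\mathrm{path}}(u,v)\big)\to0.
\]
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:ladder}(ii). For the second, take $w$ from Corollary~\ref{cor:middle}. On $\{u\to\infty,\ v\to\infty\}$, up to an event of probability $o(1)$, the walk of that corollary exists and both $\calA_{\mathrm{up}}(u,w)$ and $\calA_{\mathrm{up}}(v,w)$ hold. Together they give a walk from $u$ to $v$ of cost at most $T(\xi)/2+2w^{3\mu}\le T(\xi)$ within distance $\xi^\theta$ of $[u,v]$. This walk contains the required path.

In IGIRG we must also rule out that $u$ lies in $\calC_\infty$ in $G^{u,v}$ while its component $C$ in $G^u$ is finite. In that case $v$ has an edge to $C$. Translate so that $u=0$. Given $G^0$ and $W_v$, such an edge has probability at most $1\wedge\sum_{y\in C}h(v-y,W_v,W_y)$. For finite $C$ and fixed weights this tends to $0$ as $|v|\to\infty$, so by dominated convergence the exceptional case has probability $o(1)$. The same holds with $u$ and $v$ exchanged.
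\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:polylog} and~\ref{thm:poly}]
Apply Proposition~\ref{prop:main} with $u=0$ and $v=x$, and divide by $\pr(0,x\in\calC_\infty)\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $N:=|\calV\cap Q_n|$, and let $U,V$ be independent uniform points of $Q_n$. The total variation distance between $N$ and $N+2$ tends to $0$, and hence so does the distance between the laws of $(G,u_n,v_n)$ and $(G^{U,V},U,V)$. With probability $1-o(1)$, we have $|U-V|\ge\log n$ and both points lie farther than $(\sqrt d\,n^{1/d})^\theta$ from the boundary of $Q_n$. In that case the path of Proposition~\ref{prop:main} lies in the convex set $Q_n$. So, with $d_\calC$ measured in $G_n$,
\begin{equation}\label{eq:finite}
\pr(u_n,v_n\in\calC_\infty)\ge q-o(1),\qquad
\pr\big(u_n,v_n\in\calC_\infty,\ d_\calC(u_n,v_n)>T(|u_n-v_n|)\big)\to0.
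\end{equation}
To replace $\calC_\infty$ by $\calC_{\max}$, we need two facts.

First, $\pr(u_n\in\calC_{\max}\setminus\calC_\infty)\to0$, and likewise for $v_n$. To see this, fix $k$ and let $C$ be the component of $u_n$ in $G$. If $u_n\in\calC_{\max}$ and $|C|\le k$, then $|\calC_{\max}|\le k$, so this case has probability at most $\E[1\wedge k/N]=o(1)$. By the same total variation argument, $\pr(k<|C|<\infty)$ converges to the corresponding probability for the component of $0$ in $G^0$. That probability tends to $0$ as $k\to\infty$.

Second, $\pr(u_n,v_n\in\calC_{\max})\ge q^2-o(1)$. Indeed, by \eqref{eq:finite}, $u_n$ and $v_n$ are connected in $G_n$ with probability at least $q-o(1)$. Given $G_n$ and $u_n$, this happens with probability at most $|\calC_{\max}|/N$. By Jensen's inequality,
\[
\pr(u_n,v_n\in\calC_{\max})=\E\big[(|\calC_{\max}|/N)^2\big]\ge\big(\E[|\calC_{\max}|/N]\big)^2\ge q^2-o(1).
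\]
By the first fact, the limit in \eqref{eq:finite} still holds with $\calC_{\max}$ in place of $\calC_\infty$. By the second, we may divide it by $\pr(u_n,v_n\in\calC_{\max})$.
\end{proof}

\appendix
\section{Appendix: an infinite component contains the ladder}\label{app}

Uniqueness of the infinite component was used once, in Lemma~\ref{lem:ladder}(i). For completeness we prove that step directly. It follows that the theorems also hold if $\calC_\infty$ is read as the union of all infinite components.

\begin{claim}
Let $\calK$ be the component of $G^0$ that contains $S(0,2^j)$ for all large $j$. Almost surely, $0\to\infty$ implies $0\in\calK$.
\end{claim}

\begin{proof}
For integers $k\ge1$, let $D_k:=[-k,k)^d$ and let $\calF_k$ be generated by $G^0[D_k]$. Let $E_k$ be the event that the component of $0$ in $G^0[D_k]$ contains a vertex $y\notin D_{k-1}$. These finite components increase to the component of $0$ in $G^0$, and they grow at step $k$ only if $E_k$ holds. So $0\to\infty$ implies that $E_k$ holds infinitely often.

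Condition on $\calF_k$, suppose that $E_k$ holds, pin $y$, and put $\Omega:=\R^d\setminus D_k$. This region is fresh and contains a half-space within distance $1$ of $y$. So every large ball around $y$ has a fixed positive fraction of its volume covered by unit cubes of $\Omega$. This is all that the proofs of Claim~\ref{claim:count} and Lemma~\ref{lem:common} require of $\Omega$. Thus, in $G[\Omega;\{y\}]$, the events $\calA(y,2^j)$ hold for all $j\ge J$ except with probability $\sum_{j\ge J}\exp(-2^{cj})$.

Some unit cube of $\Omega$ lies in $B_{2\sqrt d}(y)$. For large $J$, by \eqref{eq:basic} and \eqref{eq:weights}, it contains a neighbour of $y$ with weight in $(2^J,2^{J+1}]$ with probability at least $p2^{-\sigma J}/2$. Such a neighbour lies in $S(y,2^J)$. Fixing $J$ large, we find that $y$ is joined to its ladder in $G[\Omega;\{y\}]$ with probability at least some constant $q'>0$, which does not depend on $k$ or $y$.

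By (A1), this ladder meets $S(0,2^j)$ for every $j\ge J$ with $\rho_{2^j}\ge2|y|$, so it lies in $\calK$. Hence $\pr(0\in\calK\mid\calF_k)\ge q'$ on $E_k$. By L\'evy's zero--one law, $\pr(0\in\calK\mid\calF_k)$ converges almost surely to the indicator of $\{0\in\calK\}$. So this indicator equals $1$ almost surely when $E_k$ holds infinitely often.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biskup} M.~Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32 (2004), 2938--2977.

\bibitem{BL} M.~Biskup and J.~Lin. Sharp asymptotic for the chemical distance in long-range percolation. \emph{Random Structures Algorithms} 55 (2019). arXiv:1705.10380.

\bibitem{BKL} K.~Bringmann, R.~Keusch and J.~Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760 (2019), 35--54.

\bibitem{CDK} S.~Chatterjee, P.~S. Dey and D.~Kim. Inhomogeneous long-range first-passage percolation in a random vertex environment. arXiv:2609.20422, 2026.

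\bibitem{DHH} M.~Deijfen, R.~van der Hofstad and G.~Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 817--838.

\bibitem{GGM} P.~Gracar, A.~Grauer and P.~M\"orters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. \emph{Comm. Math. Phys.} 395 (2022). arXiv:2108.11252.

\bibitem{HM} C.~Hirsch and C.~M\"onch. Distances and large deviations in the spatial preferential attachment model. \emph{Bernoulli} 26 (2020). arXiv:1809.09956.

\bibitem{Kaufmann} M.~Kaufmann, K.~Lakis, J.~Lengler, R.~R. Ravi, U.~Schaller and K.~Sturm. Rumour spreading depends on the latent geometry and degree distribution in social network models. arXiv:2408.01268, 2024.

\bibitem{KLL} J.~Komj\'athy, J.~Lapinskas and J.~Lengler. Penalising transmission to hubs in scale-free spatial random graphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1968--2016.

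\bibitem{KLLS} J.~Komj\'athy, J.~Lapinskas, J.~Lengler and U.~Schaller. Four universal growth regimes in degree-dependent first passage percolation on spatial random graphs I. arXiv:2309.11840. Theorem numbers refer to the 2023 preprint.

\bibitem{KLLS2} J.~Komj\'athy, J.~Lapinskas, J.~Lengler and U.~Schaller. Polynomial growth in degree-dependent first passage percolation on spatial random graphs. \emph{Electron. J. Probab.} 29 (2024), no.~175, 1--48.

\end{thebibliography}

\end{document}
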